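# A short proof of homogenization and upper semicontinuity of attractors in doubly oscillating thin domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pereira studied a reaction–diffusion equation in a thin planar domain whose top and bottom oscillate locally periodically on different scales. He found the limit equation, and proved convergence of the semigroups and upper semicontinuity of the attractors and equilibria. We give a short, self-contained proof. The homogenization step uses one test function, built from an approximate decomposition of a constant vector on the cell. The dynamics then follow from Weierstrass' theorem and Gronwall's inequality. We also obtain the optimal range of power weights in time.

## 1. Introduction

### 1.1 Setting

Let $\Xi\subset(0,1)$ be finite, $U=(0,1)\setminus\Xi$, and $\alpha>1$. Let $G,H\in C^1(U\times\mathbb R)$ have bounded first derivatives and be periodic in the second variable, with periods $l_g$ and $l_h$. Assume $0<G_0\le G\le G_1$ and $0<H_0\le H\le H_1$. This is the setting of hypothesis (H) in [P]. For $0<\epsilon\le1$ put
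$$G_\epsilon(x)=G(x,x/\epsilon^\alpha),\qquad H_\epsilon(x)=H(x,x/\epsilon),$$
$$\Omega^\epsilon=\{(x,y):0<x<1,\ -G_\epsilon(x)<y<H_\epsilon(x)\}.$$
At points of $\Xi$ we use the smaller one-sided limits of $G_\epsilon$ and $H_\epsilon$. Constants $C$ never depend on $\epsilon$.

**The coefficients.** Let $\Sigma=(\mathbb R/l_h\mathbb Z)\times\mathbb R$, with coordinates $(z,y)$, and let $e_1=(1,0)$. The operators $\nabla$ and $\operatorname{div}$ act in $(z,y)$ only. For $x\in U$ put
$$g(x)=\min G(x,\cdot),\qquad Y(x)=\{(z,y)\in\Sigma:-g(x)<y<H(x,z)\}.$$
The cell problem of [P], in weak form, asks for $X\in H^1(Y(x))$ of mean zero with
$$\int_{Y(x)}(e_1-\nabla X)\cdot\nabla\psi=0\qquad\text{for all }\psi\in H^1(Y(x)).\tag{1}$$
The limit coefficients are
$$q(x)=\frac1{l_h}\int_{Y(x)}(1-\partial_zX),\qquad p(x)=\frac1{l_h}\int_0^{l_h}H(x,z)\,dz+\frac1{l_g}\int_0^{l_g}G(x,z)\,dz.$$
Both are continuous on $U$ and lie between positive constants. For $q$ this is checked in §2.1.

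**The operators.** Let $Z_\epsilon=L^2(\Omega^\epsilon)$ and $Z_0=L^2((0,1),p\,dx)$, with norms $|\cdot|_\epsilon$ and $|\cdot|_0$. Write $\nabla_\epsilon=(\partial_x,\epsilon^{-1}\partial_y)$. The quadratic forms
$$\|w\|_\epsilon^2=\int_{\Omega^\epsilon}\big(|\nabla_\epsilon w|^2+w^2\big),\qquad \|v\|_0^2=\int_0^1\big(qv'^2+pv^2\big)$$
on $H^1(\Omega^\epsilon)$ and $H^1(0,1)$ define self-adjoint Neumann operators $L_\epsilon,L_0\ge1$ with compact inverses.

We regard functions of $x$ as functions on $\Omega^\epsilon$; this is the map $E_\epsilon$ of [P]. Then $|v|_\epsilon\le C|v|_0$ and $\|v\|_\epsilon\le C\|v\|_0$. In the other direction, the maps
$$M_\epsilon:Z_\epsilon\to Z_0,\qquad M_\epsilon w(x)=\frac1{p(x)}\int_{-G_\epsilon(x)}^{H_\epsilon(x)}w(x,y)\,dy$$
are uniformly bounded.

**The dynamics.** Assume that
$$f:\mathbb R\to\mathbb R\ \text{ is globally Lipschitz},\qquad \limsup_{|s|\to\infty}f(s)/s<1.\tag{F}$$
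For $\epsilon\in[0,1]$, let $T_\epsilon(t)$ be the semigroup on $Z_\epsilon$ generated by $u_t+L_\epsilon u=f(u)$. Let $\mathcal E_\epsilon$ be its set of equilibria and $\mathcal A_\epsilon$ its global attractor (see §3.1).

**The norms.** Part of Pereira's statement concerns extensions to
$$\widetilde\Omega^\epsilon=\{0<x<1,\ -G_\epsilon(x)<y<H_1\},$$
slit above each $\xi\in\Xi$ from the height $\min_{z,\pm}H(\xi\pm,z)$ upward. Let $P_\epsilon$ be any linear extension operator that fixes functions of $x$ and satisfies
$$\|P_\epsilon w\|_{L^2(\widetilde\Omega^\epsilon)}\le C|w|_\epsilon,\qquad \|P_\epsilon w\|_{H^1(\widetilde\Omega^\epsilon)}\le C\|w\|_\epsilon.$$
The operator in [P] is of this kind. An explicit example is
$$P_\epsilon w(x,y)=w\Big(x,\;H_\epsilon(x)-\tfrac{H_0}{H_1}\big(y-H_\epsilon(x)\big)\Big)\qquad\text{for }y>H_\epsilon(x),$$
whose bounds follow from the chain rule and $|H_\epsilon'|\le C/\epsilon$.

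Fix $0\le\beta<1/2$. We treat the two norms used in [P] together by setting
$$N_\epsilon(w)=|L_\epsilon^\beta w|_\epsilon+\|P_\epsilon w\|_{H^{2\beta}(\widetilde\Omega^\epsilon)}.$$
As in [P], $H^{2\beta}$ is obtained by interpolation between $L^2$ and $H^1$. The spectral theorem and the interpolation inequality give
$$N_\epsilon(w)\le C\,|w|_\epsilon^{1-2\beta}\,\|w\|_\epsilon^{2\beta}.\tag{2}$$
The proofs of the two theorems use $P_\epsilon$ only through (2).

### 1.2 Results

**Theorem 1.** *Let $\epsilon\to0$, possibly along a sequence. If $|h_\epsilon|_\epsilon\le C$ and $M_\epsilon h_\epsilon\rightharpoonup h$ weakly in $Z_0$, then*
$$|L_\epsilon^{-1}h_\epsilon-L_0^{-1}h|_\epsilon\to0\qquad\text{and}\qquad N_\epsilon(L_\epsilon^{-1}h_\epsilon-L_0^{-1}h)\to0.$$

**Theorem 2.** *Assume (F). The following hold as $\epsilon\to0$.*

*(a) For all $r,\tau>0$ and all $\gamma>\beta$,*
$$\sup_{|a|_\epsilon\le r}\ \sup_{0<t\le\tau}\ t^\gamma N_\epsilon\big(T_\epsilon(t)a-T_0(t)M_\epsilon a\big)\to0.$$

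*(b)* $\displaystyle\sup_{w\in\mathcal A_\epsilon}\inf_{v\in\mathcal A_0}N_\epsilon(w-v)\to0.$

*(c)* $\displaystyle\sup_{w\in\mathcal E_\epsilon}\inf_{v\in\mathcal E_0}N_\epsilon(w-v)\to0.$

Theorem 1 is [P, Theorem 4.1], with $\hat f=ph$. Theorem 2 with $\gamma=1-\beta$ is the main result [P, Theorem 6.1], where our $\beta$ is called $\alpha$. Two details of that statement need comment.

- In [P], $f$ is $C^2$ with bounded derivatives and $\limsup f(s)/s<0$. Section 6 there also takes $f$ bounded, which is incompatible with this inequality. Condition (F) covers either reading.
- Formula (6.5) of [P] is printed with the factor $t^{2\beta-1}$, although the argument there gives $t^{\beta-1}$. Part (a) also yields the printed version when $\beta<1/3$. For $\beta\ge1/3$ the printed version is false, as we show in §4.

### 1.3 Previous proofs and what is new

Attractors in thin domains were studied by Hale and Raugel [HR]. For one boundary oscillating at scale $\epsilon$, the periodic parabolic problem is treated in [ACPS] and the locally periodic elliptic problem in [AP1]. Faster oscillations are treated in [AP2]. The elliptic problem with both scales and purely periodic profiles is treated in [AV1].

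The only proof of the full theorem that I know is Pereira's. It first handles piecewise periodic profiles, using extension operators, two families of test functions, and auxiliary boundary value problems in thin rectangles. It reaches general profiles through a domain perturbation theorem, uniform in $\epsilon$, and a continuity theorem for the cell problem. The parabolic part uses compact convergence of resolvents, contour integrals and uniform $L^\infty$ bounds on the attractors.

The main later simplification in this subject is unfolding [AV2, AV3, ANV]. These papers treat elliptic problems with one oscillating boundary, and allow variable periods or nonsmooth periodic profiles. They avoid extension operators, but must construct an unfolding operator and identify the limits of unfolded gradients. With a locally periodic profile, the unfolded domains themselves still depend on $\epsilon$ [AV2]. The attractor results of [AV4] concern the different regime of weak oscillations.

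**What is new here is the proof.** Lemma 3 and the test function (6) handle both boundaries and the variable profile at once. We need no periodic case, domain perturbation, regularity of $X$, unfolding or two-scale compactness. The parabolic part needs no contour integrals, spectral convergence or $L^\infty$ estimates. The weaker condition (F) and the optimal range $\gamma>\beta$ are by-products.

Several underlying ideas are classical. Oscillating test functions are due to Tartar [Ta]. Testing against smooth solenoidal fields, in place of extending solutions, is familiar from the work of Allaire [A] and Zhikov [Z]. Sawtooth test functions are a standard way to show that fine teeth carry no horizontal flux; compare [AV3]. Passing from resolvents to semigroups by polynomial approximation follows [RS, Theorem VIII.20].

## 2. Proof of Theorem 1

We use the usual averaging fact. If $A$ is bounded and continuous on $U\times\mathbb R$, and $l$-periodic in its second variable, then
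$$A(x,x/\delta)\overset{*}{\rightharpoonup}\frac1l\int_0^lA(x,z)\,dz\quad\text{in }L^\infty(0,1)\quad\text{as }\delta\to0.\tag{3}$$
It suffices to check integrals over compact intervals in $U$, where (3) is convergence of Riemann sums. In particular, $G_\epsilon+H_\epsilon\overset{*}{\rightharpoonup}p$.

### 2.1 A decomposition on the cell

Let $\widehat Y(x)=\{(z,y)\in\Sigma:-G_1<y<H(x,z)\}$. This is the cell together with the band that contains the lower teeth. Up to a small error, we split $e_1$ into a gradient, a horizontal field below the cell, and a solenoidal field inside the cell.

**Lemma 3.** *Let $K\subset U$ be compact and $\eta>0$. There are smooth functions $\Phi,b$ and a smooth field $J=(J_1,J_2)$ on $U\times\Sigma$ such that:*

1. *$b$ has compact support in $\{x\in U,\ y<-g(x)\}$;*
2. *$J$ has compact support in $\{x\in U,\ (z,y)\in Y(x)\}$, and $\operatorname{div}J=0$;*
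3. *the remainder $R=e_1-\nabla\Phi-be_1-J$ satisfies*
$$\|R(x,\cdot)\|_{L^2(\widehat Y(x))}<\eta\qquad\text{for all }x\in K.\tag{4}$$

*Proof.* First fix $x_0\in K$ and omit it from the notation. Let $j=e_1-\nabla X$ on $Y$, extended by zero. By (1), $\operatorname{div}j=0$ on all of $\Sigma$.

For $\lambda>1$, the compressed field $\big(\lambda j_1(z,\lambda y),\,j_2(z,\lambda y)\big)$ is divergence free. It has compact support in $Y$, because $g,H>0$. For the same reason, the stretched function $X(z,y/\lambda)$ is $H^1$ on a neighbourhood of $\overline Y$. As $\lambda\downarrow1$, these converge to $j$ in $L^2(Y)$ and to $X$ in $H^1(Y)$. Mollify both, after cutting off the second outside a neighbourhood of $\overline Y$. We obtain a divergence-free $J\in C_c^\infty(Y)^2$ and a $\Psi\in C^\infty(\Sigma)$ with
$$\|e_1-\nabla\Psi-J\|_{L^2(Y)}<\eta/2.$$

Put $\Phi(z,y)=\Psi(z,\max\{y,-g\})$. On the band $-G_1<y<-g$, the field $e_1-\nabla\Phi$ is horizontal. It is therefore within $\eta/2$ of $be_1$ in $L^2$ of the band, for some smooth $b$ compactly supported there. Thus (4) holds at $x_0$. It still holds after a slight mollification of the locally Lipschitz function $\Phi$.

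The same triple $(\Phi,b,J)$ works for every $x$ near $x_0$. Indeed, $g$ and $H$ are continuous, the supports of $b$ and $J$ are compact, and $R$ is locally bounded. Cover $K$ by finitely many such neighbourhoods, with triples $(\Phi_i,b_i,J_i)$. Choose smooth $\theta_i(x)\ge0$, compactly supported in these neighbourhoods, with $\sum\theta_i=1$ on $K$. The triple $\sum\theta_i(x)(\Phi_i,b_i,J_i)$ has all three properties, because $\nabla$ and $\operatorname{div}$ do not act on $x$ and the norm is convex. ∎

Since $\operatorname{div}J=0$, the flux
$$Q(x)=\int_{\mathbb R}J_1(x,z,y)\,dy$$
is a smooth function of $x$ alone. We claim that it approximates $q$.

By (1), $j=e_1-\nabla X$ is an orthogonal projection of $e_1$ in $L^2(Y(x))^2$, so
$$l_hq=\int_{Y(x)}|j|^2\le l_h(G_1+H_1).$$
Also $q\ge H_0$, because $j_1$ has mean $1$ on almost every circle $y=\text{const}\in(0,H_0)$. On $Y(x)$ we have $b=0$, $\int\nabla\Phi\cdot j=0$ and $\int J\cdot\nabla X=0$. Hence
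$$|q(x)-Q(x)|=\frac1{l_h}\Big|\int_{Y(x)}R\cdot j\Big|\le C\eta\qquad(x\in K).\tag{5}$$
In particular, $q$ is continuous on $U$, as a locally uniform limit of smooth functions.

### 2.2 Passing to the limit

**Step 1: compactness.** Let $u_\epsilon=L_\epsilon^{-1}h_\epsilon$, so that $\|u_\epsilon\|_\epsilon\le|h_\epsilon|_\epsilon\le C$. The averages
$$\bar u_\epsilon(x)=\frac1{H_0}\int_0^{H_0}u_\epsilon(x,y)\,dy$$
are bounded in $H^1(0,1)$. Integration along vertical segments gives $|u_\epsilon-\bar u_\epsilon|_\epsilon\le C|\partial_yu_\epsilon|_\epsilon\le C\epsilon$. So every sequence $\epsilon\to0$ has a subsequence along which
$$|u_\epsilon-u|_\epsilon\to0\qquad\text{for some }u\in H^1(0,1).$$
By (2), also $N_\epsilon(u_\epsilon-u)\to0$. It remains to prove that $u=L_0^{-1}h$.

**Step 2: the test function.** Let $\varphi\in C^\infty[0,1]$ be such that $K=\operatorname{supp}\varphi'$ is a compact subset of $U$. Such functions are dense in $H^1(0,1)$, because $C_c^\infty(U)$ is dense in $L^2(0,1)$. Fix $\eta>0$ and apply Lemma 3. For a function $A$ on $U\times\Sigma$, write $A^\epsilon(x,y)=A(x,x/\epsilon,y)$.

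We need a sawtooth that jumps only between the teeth. Let $\delta=l_g\epsilon^\alpha$. For each integer $k$, choose $x_k\in[k\delta,(k+1)\delta)$ so that, whenever $k\delta\in U$, the point $x_k/\epsilon^\alpha$ minimizes $G(k\delta,\cdot)$. Put
$$\sigma_\epsilon(x)=x-x_k\quad\text{on }[x_k,x_{k+1}),\qquad\text{so that }0\le\sigma_\epsilon\le2\delta.$$

The support of $b$ lies in $\{x\in K',\ y\le-g(x)-\mu\}$ for some compact $K'\subset U$ and some $\mu>0$. For small $\epsilon$, uniform continuity of $G$ and $g$ near $K'$ gives $G_\epsilon(x_k)<g(x_k)+\mu$ for all $x_k\in K'$. Thus the support of $b^\epsilon$ misses every segment $\Omega^\epsilon\cap\{x=x_k\}$, and $\sigma_\epsilon b^\epsilon$ is smooth in $\Omega^\epsilon$. Define
$$\boxed{\ \varphi_\epsilon=\varphi-\varphi'\,\big(\epsilon\,\Phi^\epsilon+\sigma_\epsilon\,b^\epsilon\big).\ }\tag{6}$$

By the chain rule, uniformly on $\Omega^\epsilon\cap\{x\in K\}$,
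$$\nabla_\epsilon(\epsilon\Phi^\epsilon)=(\nabla\Phi)^\epsilon+O(\epsilon),\qquad \nabla_\epsilon(\sigma_\epsilon b^\epsilon)=b^\epsilon e_1+O(\epsilon^{\alpha-1}).$$
Hence $\varphi_\epsilon\in H^1(\Omega^\epsilon)$. Since $\alpha>1$, for fixed $\eta$ we have, uniformly on $\Omega^\epsilon$,
$$\varphi_\epsilon=\varphi+o(1),\qquad\nabla_\epsilon\varphi_\epsilon=\varphi'\,(J^\epsilon+R^\epsilon)+o(1).$$
Testing $L_\epsilon u_\epsilon=h_\epsilon$ with $\varphi_\epsilon$ gives
$$\int_{\Omega^\epsilon}\nabla_\epsilon u_\epsilon\cdot\varphi'J^\epsilon+\int_{\Omega^\epsilon}\nabla_\epsilon u_\epsilon\cdot\varphi'R^\epsilon=\int_{\Omega^\epsilon}(h_\epsilon-u_\epsilon)\varphi+o(1).\tag{7}$$

**Step 3: the three terms.** The right side of (7) tends to $\int_0^1p(h-u)\varphi$. This follows from $M_\epsilon h_\epsilon\rightharpoonup h$, Step 1 and $G_\epsilon+H_\epsilon\overset{*}{\rightharpoonup}p$.

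In the first term, $J^\epsilon$ has compact support in $\Omega^\epsilon$, because $g\le G_\epsilon$. Integrate by parts. The term of order $1/\epsilon$ vanishes since $\operatorname{div}J=0$, and what remains is
$$-\int_{\Omega^\epsilon}u_\epsilon\,\big[\partial_x(\varphi'J_1)\big]^\epsilon=-\int_0^1u\,(\varphi'Q)'+o(1)=\int_0^1Qu'\varphi'+o(1).$$
Here we replaced $u_\epsilon$ by $u$ and integrated in $y$.

For the second term, apply (3) to $A(x,z)=\varphi'(x)^2\int_{-G_1}^{H(x,z)}|R(x,z,y)|^2dy$. With (4), this gives
$$\limsup_{\epsilon\to0}\int_{\Omega^\epsilon}|\varphi'R^\epsilon|^2\le\frac{\eta^2}{l_h}\int_0^1\varphi'^2.$$
By Cauchy–Schwarz, the absolute value of the second term has upper limit at most $C\eta$.

Combining these facts with (5), we obtain
$$\Big|\int_0^1\big(qu'\varphi'+pu\varphi-ph\varphi\big)\Big|\le C\eta,$$
with $C$ independent of $\eta$. Let $\eta\to0$. By density of the functions $\varphi$, we conclude that $u=L_0^{-1}h$. ∎

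## 3. Proof of Theorem 2

### 3.1 Uniform bounds

Let $\epsilon\in[0,1]$, and let $\ell$ be the Lipschitz constant of $f$. Picard iteration gives a unique global solution $u(t)=T_\epsilon(t)a$, continuous in $(t,a)$, of
$$u(t)=e^{-tL_\epsilon}a+\int_0^te^{-(t-s)L_\epsilon}f(u(s))\,ds.\tag{8}$$
By (F), $sf(s)\le(1-\kappa)s^2+C$ for some $\kappa>0$. The energy identity then gives $\frac12\frac d{dt}|u|_\epsilon^2\le-\kappa|u|_\epsilon^2+C$, so
$$|u(t)|_\epsilon\le e^{-\kappa t}|a|_\epsilon+C.\tag{9}$$
Apply (8) on $[\max\{t-1,0\},t]$ and use $\lambda^{1/2}e^{-s\lambda}\le s^{-1/2}$ in the spectral theorem. This gives
$$\|u(t)\|_\epsilon\le C(1+t^{-1/2})(1+e^{-\kappa t}|a|_\epsilon).\tag{10}$$
Similarly, (8) on $[t,t']$ and $1-e^{-s\lambda}\le(s\lambda)^{1/2}$ give
$$|u(t')-u(t)|_\epsilon\le(t'-t)^{1/2}\|u(t)\|_\epsilon+C(t'-t)(1+|a|_\epsilon)\qquad(0<t\le t').\tag{11}$$

By (10), a ball $\{\|w\|_\epsilon\le r_0\}$, with $r_0$ independent of $\epsilon$, absorbs all bounded subsets of $Z_\epsilon$. This ball is compact in $Z_\epsilon$. A continuous semigroup with a compact absorbing set has a global attractor inside that set: a compact set $\mathcal A$ that attracts bounded sets and satisfies $T(t)\mathcal A=\mathcal A$ [Te, Theorem I.1.1]. Thus
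$$\mathcal E_\epsilon\subset\mathcal A_\epsilon\subset\{w:\|w\|_\epsilon\le r_0\}.\tag{12}$$

### 3.2 The flow turns weak convergence into strong convergence

Let $(\epsilon_n)$ be either a positive sequence tending to $0$ or the zero sequence, and put $M_0=I$. We write the subscript $n$ for $\epsilon_n$. For $a_n\in Z_n$ and $a\in Z_0$, write

- $a_n\to a$ if $|a_n-a|_n\to0$;
- $a_n\rightharpoonup a$ if $|a_n|_n$ is bounded and $M_na_n$ converges weakly to $a$ in $Z_0$.

Every bounded sequence has a weakly convergent subsequence. Strong convergence implies weak convergence, because $M_\epsilon a=(G_\epsilon+H_\epsilon)a/p$ converges weakly to $a$ by (3).

**Lemma 4.** *If $a_n\rightharpoonup a$, then $T_n(t)a_n\to T_0(t)a$ for every $t>0$.*

*Proof.* We have $L_n^{-1}a_n\to L_0^{-1}a$. This is Theorem 1, or compactness of $L_0^{-1}$ if $\epsilon_n\equiv0$. By induction, $L_n^{-k}a_n\to L_0^{-k}a$ for every $k\ge1$.

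All these inverses are self-adjoint with spectrum in $[0,1]$. By Weierstrass' theorem, the function $\lambda\mapsto e^{-t/\lambda}$, with value $0$ at $0$, is a uniform limit on $[0,1]$ of polynomials without constant term. Therefore
$$e^{-tL_n}a_n\to e^{-tL_0}a\qquad\text{whenever }a_n\rightharpoonup a\text{ and }t>0.\tag{13}$$

Put $u_n(t)=T_n(t)a_n$, $u(t)=T_0(t)a$, and
$$\rho_n(t)=\big|e^{-tL_n}a_n-e^{-tL_0}a\big|_n+\int_0^t\big|\big(e^{-(t-s)L_n}-e^{-(t-s)L_0}\big)f(u(s))\big|_n\,ds.$$
The functions $\rho_n$ are uniformly bounded on bounded intervals. By (13) and dominated convergence, $\rho_n(t)\to0$ for each $t>0$. Formula (8) gives $|u_n(t)-u(t)|_n\le\rho_n(t)+\ell\int_0^t|u_n(s)-u(s)|_n\,ds$. By Gronwall's inequality and dominated convergence,
$$|u_n(t)-u(t)|_n\le\rho_n(t)+\ell\int_0^te^{\ell(t-s)}\rho_n(s)\,ds\to0.\qquad∎$$

### 3.3 Conclusion

**(a)** Take any $\epsilon_n\to0$, $|a_n|_n\le r$ and $t_n\in(0,\tau]$. Put $w_n(t)=T_n(t)a_n-T_0(t)M_na_n$. It suffices to show that $t_n^\gamma N_n(w_n(t_n))\to0$ along a subsequence. We may therefore assume that $a_n\rightharpoonup a$ and $t_n\to t$. By (2) and (10),
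$$t_n^\gamma N_n(w_n(t_n))\le C\,t_n^{\gamma-\beta}\,|w_n(t_n)|_n^{1-2\beta}.$$
If $t=0$, the right side tends to zero by (9), since $\gamma>\beta$.

If $t>0$, the two cases of Lemma 4 show that both $T_n(t)a_n$ and $T_0(t)M_na_n$ converge strongly to $T_0(t)a$. So $|w_n(t)|_n\to0$. By (10) and (11), also $|w_n(t_n)-w_n(t)|_n\to0$. The right side again tends to zero.

By (2) and (12), it is enough to prove (b) and (c) with $|\cdot|_\epsilon$ in place of $N_\epsilon$.

**(b)** Let $\eta>0$. By (12), all the sets $M_\epsilon\mathcal A_\epsilon$ lie in one bounded set $B\subset Z_0$. Choose $t>0$ so that $T_0(t)B$ lies within distance $\eta$ of $\mathcal A_0$. Every $w\in\mathcal A_\epsilon$ equals $T_\epsilon(t)a$ for some $a\in\mathcal A_\epsilon$, and hence
$$\inf_{v\in\mathcal A_0}|w-v|_\epsilon\le|T_\epsilon(t)a-T_0(t)M_\epsilon a|_\epsilon+C\eta.$$
By (a), the first term on the right tends to zero uniformly in $w$. Since $\eta$ is arbitrary, (b) follows.

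**(c)** Let $\epsilon_n\to0$ and $v_n\in\mathcal E_n$. By (12), a subsequence satisfies $v_n\rightharpoonup v$. Lemma 4 gives $v_n=T_n(t)v_n\to T_0(t)v$ for every $t>0$. Weak limits are unique, so $T_0(t)v=v$ for all $t>0$. Thus $v\in\mathcal E_0$ and $v_n\to v$, which proves (c). ∎

## 4. The condition $\gamma>\beta$ is optimal

Take $f(s)=-cs$ with any $c\ge0$. Choose a nonzero $\zeta\in C_c^\infty((0,1)\times(0,H_0))$ with $\int\zeta\,dy\equiv0$ and $\|\zeta\|_{L^2}\le r$. Put $a_k=\zeta\cos kx$ and $t_k=k^{-2}$. Then $M_\epsilon a_k=0$, so $T_0(t)M_\epsilon a_k=0$.

Fix $\epsilon$ and let $k\to\infty$. We have $|(L_\epsilon-k^2)a_k|_\epsilon=O(k)$, and $|e^{-\lambda/k^2}-e^{-1}|\le k^{-2}|\lambda-k^2|$ for $\lambda\ge0$. Therefore
$$w_k:=T_\epsilon(t_k)a_k=e^{-1}a_k+O(1/k)\ \text{ in }Z_\epsilon,\qquad\int w_ka_k\to\frac{\|\zeta\|_{L^2}^2}{2e}.$$

The functional $v\mapsto\int va_k$ has norm at most $C$ on $L^2(\widetilde\Omega^\epsilon)$. Integrating by parts in $x$ shows that it has norm at most $C/k$ on $H^1(\widetilde\Omega^\epsilon)$. By interpolation, its norm on $H^{2\beta}(\widetilde\Omega^\epsilon)$ is at most $Ck^{-2\beta}=Ct_k^\beta$. Hence
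$$\liminf_{k\to\infty}\ t_k^\beta\,\|P_\epsilon w_k\|_{H^{2\beta}(\widetilde\Omega^\epsilon)}\ge c_0>0,$$
with $c_0$ independent of $\epsilon$.

So Theorem 2(a) fails for every $\gamma\le\beta$, even for the $H^{2\beta}$ part of $N_\epsilon$ alone. In particular, the factor $t^{2\beta-1}$ is admissible exactly when $\beta<1/3$.
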